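# Entanglement bounds and accurate Tree-Tensor-States for long-ranged quantum Ising chains up to criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Rényi entropy of index 1/2 of any ferromagnetic quantum Ising model is bounded in terms of its static susceptibility, with an optimal prefactor and without any assumption on the gap. This inequality is applied to couplings decaying as $r^{-1-\omega}$ with $0<\omega<1$, in the whole paramagnetic region including its critical boundary. For the Dyson hierarchical chain, the entropy of every block is bounded by an explicit constant. The exact critical ground state of $N$ spins is therefore reproduced with infidelity $\epsilon$ by a Tree-Tensor-State of bond dimension $O(N/\epsilon)$. For the ordinary power-law chain, the entropy of an interval is at most logarithmic in its length. These bounds extend to purified Gibbs states, uniformly in the temperature. For ground states, accurate Tree-Tensor-States can be constructed deterministically in polynomial time.

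## I. Introduction

A tensor network describes a quantum state efficiently only if the Schmidt values across its bonds decay fast enough. For spin chains with couplings decaying as $r^{-1-\omega}$, the general theorems concern the regime $\omega>1$, where the interaction across a cut is bounded. Gapped ground states then satisfy an area law [1]. They admit approximations of bond dimension $(N/\epsilon)^{O(1/\Delta)}$, where $\Delta$ is the gap, and Gibbs states admit approximations of bond dimension $(N/\epsilon)^{O(\beta)}$ [2]. For slower decays, a thermal area law for the mutual information is known under a clustering assumption [3]. Other bounds take the low-temperature specific heat as an input [4,5], or are perturbative in the coupling across the cut [6]. These results do not control the Schmidt values at a long-ranged quantum critical point.

For the Dyson hierarchical chain [7], the natural networks are Tree-Tensor-States (TTS). Monthus studied the quantum Ising case by block-spin renormalization [8]. She later obtained the correlations, the variational equations and the scale-invariant critical solutions for the symmetric TTS of bond dimension $D=2$ [9]. Pappalardi, Calabrese and Parisi found an area law in the renormalized critical state and asked how well it describes the exact one [10]. In these approaches the block entropy is at most $\ln 2$ by construction, and the distance to the exact ground state is not controlled.

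Our aim is to obtain this control in the regime $0<\omega<1$, where the interaction between a block of size $L$ and its environment grows as $L^{1-\omega}$. For all transverse fields $h\ge h_c$, including the critical value, we prove the following.

(i) In the exact ground state of the Dyson chain, the Rényi-1/2 entropy of every block is bounded by an explicit function of $\omega$ alone (Eq. 20).

(ii) In the ordinary power-law chain, this entropy is $O(1+\ln L)$ for every interval of length $L$ (Eqs. 25 and 26).

(iii) The optimal TTS of bond dimension $D$ has infidelity $O(N/D)$ for the Dyson chain, and its energy error per spin is $O(D^{-(2+\omega)/(4+\omega)})$ uniformly in $N$. A polynomial bond dimension also suffices for the power-law chain (Eqs. 28, 29 and 32).

(iv) For both chains, a TTS of infidelity $\epsilon$ can be computed with a number of operations polynomial in $N$ and $1/\epsilon$.

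The entropy and fidelity bounds also cover purified Gibbs states down to the thermal critical line, as well as any realization of random fields larger than $h$.

Section II fixes the notations and states the correlation inequalities that we use. Section III derives the general inequality between entanglement and susceptibility. It is applied to the Dyson chain in section IV and to the power-law chain in section V. The accuracy of Tree-Tensor-States is analyzed in section VI, and their construction in section VII. Section VIII contains our conclusions. The infrared bound is recalled in Appendix A.

## II. Long-ranged quantum Ising chains and their entanglement

### A. Dyson chain and power-law chain

We consider the Hamiltonians

$$
H=-\sum_{i=1}^N h_i\sigma_i^z-\sum_{i<j}\mathcal J_{ij}\sigma_i^x\sigma_j^x ,\qquad h_i>0,\quad \mathcal J_{ij}=\mathcal J_{ji}\ge0,\quad \mathcal J_{ii}=0. \tag{1}
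$$

By the Perron–Frobenius theorem, the ground state $\Omega$ is unique and has positive components in the $\sigma^x$ basis. It is thus even under the Parity $\prod_i\sigma_i^z$.

In the Dyson chain, the $N=2^G$ spins are the leaves of a binary tree. A block of level $k$ is the set of the $2^k$ leaves descending from a node. Two spins lying in the two different halves of a block of level $k+1$ have the coupling

$$
g_k=J\,2^{-k(1+\omega)} . \tag{2}
$$

In the power-law chain, the boundaries are open and $\mathcal J_{ij}=J|i-j|^{-1-\omega}$.

### B. Susceptibility and paramagnetic region

Let $C_{ij}(\tau)=\langle\sigma^x_i(\tau)\sigma^x_j(0)\rangle$ be the imaginary-time correlation at temperature $T=1/\beta$. The susceptibility matrix is

$$
\chi_{ij}=\int_0^\beta C_{ij}(\tau)\,d\tau\quad(T>0),\qquad \chi_{ij}=2\int_0^\infty C_{ij}(\tau)\,d\tau\quad(T=0). \tag{3}
$$

It is positive semidefinite, and we write $\chi[f]=\sum_{ij}f_i\chi_{ij}f_j$. At finite $N$ it is continuous in the fields and in $T\ge0$, because $\Omega$ is unique and has zero magnetization along $x$.

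For a uniform field $h$, long-ranged order is measured by

$$
q(h,T)=\liminf_{N\to\infty}\frac{\langle M^2\rangle}{N^2},\qquad M=\sum_i\sigma^x_i . \tag{4}
$$

For the power-law chain, this limit is taken on rings of even length with periodized couplings. We denote by $\mathcal R$ the closure of the set $\{q=0\}$ in the domain $h>0$, $T\ge0$. It consists of the paramagnetic phase and its critical boundary. In particular it contains the half-line $T=0$, $h\ge h_c$, where $h_c=\sup\{h:q(h,0)>0\}$.

From section IV onwards, the only assumptions are

$$
0<\omega<1,\qquad (h,T)\in\mathcal R,\qquad h_i\ge h\ \text{ for all } i. \tag{5}
$$

The letter $c$ denotes positive constants that depend only on $\omega$.

### C. Rényi entropy of index 1/2

Let $\Lambda_1\ge\Lambda_2\ge\dots$ be the Schmidt values of a vector $\psi$ between a set $A$ and its complement. Their sum $\|\psi\|_A=\sum_a\Lambda_a$ is a norm, and it coincides with the Euclidean norm $\|\psi\|$ on product vectors. The entropy

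$$
S_{1/2}(A)=2\ln\frac{\|\psi\|_A}{\|\psi\|} \tag{6}
$$

bounds all Rényi entropies of larger index, including the von Neumann entropy.

At $T=0$ we take $\psi=\Omega$. At $T>0$ we take the canonical purification of the Gibbs state. This is the operator $\psi=e^{-\beta H/2}$, viewed as a vector for the Hilbert–Schmidt scalar product, with four states per site. To treat both cases together, we set $\eta=1$ at $T=0$ and $\eta=2$ at $T>0$.

### D. Correlation inequalities

The Trotter formula with time step $\delta$ maps Eq. 1 onto a classical Ising ferromagnet. Its spatial couplings are $\delta\mathcal J_{ij}$ and its temporal couplings are $-\frac12\ln\tanh(\delta h_i)$. We use four known properties of ferromagnets with pair interactions on a finite graph.

(a) *Griffiths* [11]. In zero field, the two-point correlations are nonnegative and increase with every coupling. Hence $C_{ij}(\tau)$ and $\chi_{ij}$ are nonnegative, increase with $\mathcal J$, and decrease with each $h_i$.

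(b) *Ding, Song and Sun* [12]. For arbitrary real longitudinal fields $\phi$, of any signs,

$$
\langle\sigma_x\sigma_y\rangle_\phi-\langle\sigma_x\rangle_\phi\langle\sigma_y\rangle_\phi\le\langle\sigma_x\sigma_y\rangle_{0}. \tag{7}
$$

(c) *Simon* [13]. In zero field, if every path from $x$ to $y$ meets the set $B$, then $\langle\sigma_x\sigma_y\rangle\le\sum_{b\in B}\langle\sigma_x\sigma_b\rangle\langle\sigma_b\sigma_y\rangle$.

(d) *Fortuin, Kasteleyn and Ginibre* [14]. Two increasing functions of the spins have a nonnegative covariance.

## III. Bound on the entanglement in terms of the susceptibility

### A. Cut matrices and general inequality

In this section the couplings and the fields of Eq. 1 are arbitrary. We call *cut matrix* for $A$ any real positive semidefinite matrix $Q$ such that

$$
0\le Q_{ij}\le\mathcal J_{ij}\quad(i\ne j),\qquad Q_{ij}=\mathcal J_{ij}\quad(i\in A,\ j\notin A). \tag{8}
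$$

Subtracting $Q$ from $\mathcal J$ disconnects $A$ from its complement and leaves both parts ferromagnetic. We shall prove that every cut matrix gives

$$
\boxed{\,S_{1/2}(A)\le\frac{\eta}{4}\,\mathrm{Tr}(Q\chi)\,} \tag{9}
$$

The interaction $Q$ will be replaced progressively by Gaussian fields, and Eq. 7 will control the growth of the norm of the state along the way. Bauerschmidt and Dagallier combined a Gaussian flow with Eq. 7 to obtain classical log-Sobolev inequalities [15], and Eq. 7 has been applied to transverse-field path integrals in [16]. Here the flow acts on the quantum state itself.

### B. Heat equation for the imaginary-time propagator

We begin with $T>0$. Let $\delta=\beta/(2n)$ and $V=\exp(\frac\delta2\sum_ih_i\sigma_i^z)$. For $0\le\lambda\le1$ and real fields $\phi_{it}$, with $t=1,\dots,n$, define

$$
U_\lambda(\phi)=B_1B_2\cdots B_n,\qquad
B_t=V\exp\Big(\frac\delta2\sum_{ij}\big[\mathcal J-(1-\lambda)Q\big]_{ij}\sigma^x_i\sigma^x_j+\sum_i\phi_{it}\sigma^x_i\Big)V. \tag{10}
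$$

The matrices $B_t$ are real and symmetric, with positive entries in the $\sigma^x$ basis. The operator $U_1(0)$ converges to $e^{-\beta H/2}$ as $n\to\infty$. By Eq. 8, $U_0(\phi)$ is a tensor product between $A$ and its complement for every $\phi$.

The derivative $\partial_{it}=\partial/\partial\phi_{it}$ inserts $\sigma^x_i$ in the slice $t$, so that

$$
\partial_\lambda U_\lambda=\mathcal D\,U_\lambda,\qquad \mathcal D=\frac\delta2\sum_{t=1}^n\sum_{ij}Q_{ij}\,\partial_{it}\partial_{jt}. \tag{11}
$$

Let $\xi$ be a centered Gaussian field, independent between slices, with covariance $\delta Q$ in each slice. The Hubbard–Stratonovich identity reads $U_1(0)=\mathbb E\,U_0(\xi)$. Since $U_0(\xi)$ is a product, the triangle inequality gives

$$
\|U_1(0)\|_A\le\mathbb E\,\|U_0(\xi)\| . \tag{12}
$$

### C. Differential inequality for the norm

Set $R_\lambda(\phi)=\|U_\lambda(\phi)\|$. Its square

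$$
R^2=\mathrm{Tr}\,(B_n\cdots B_1B_1\cdots B_n)
$$

is the partition function of a classical ferromagnet on $2n$ periodic slices. Each slice $t$ has a mirror slice $\bar t$, which carries the same fields and lies $2t-1$ steps away. In terms of the averages of this model,

$$
(U,\partial_{it}U)=R^2\langle\sigma_{it}\rangle_\phi=R^2\langle\sigma_{i\bar t}\rangle_\phi,\qquad
(\partial_{it}U,\partial_{jt}U)=R^2\langle\sigma_{i\bar t}\,\sigma_{jt}\rangle_\phi .
$$

For any real vector $U$ depending on parameters, the derivatives of $R=\|U\|$ are

$$
\partial_aR=\frac{(U,\partial_aU)}R,\qquad
\partial_a\partial_bR=\frac{(U,\partial_a\partial_bU)}R+\frac{(\partial_aU,\partial_bU)}R-\frac{(U,\partial_aU)(U,\partial_bU)}{R^3}.
$$

By Eq. 11, the terms containing second derivatives of $U$ cancel in $\mathcal DR-\partial_\lambda R$. This leaves the identity

$$
\mathcal DR-\partial_\lambda R=R\;\frac\delta2\sum_t\sum_{ij}Q_{ij}\Big[\langle\sigma_{i\bar t}\sigma_{jt}\rangle_\phi-\langle\sigma_{i\bar t}\rangle_\phi\langle\sigma_{jt}\rangle_\phi\Big]. \tag{13}
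$$

By Eq. 7, each bracket is at most the zero-field correlation. By Griffiths' inequality, the latter is at most its value at $\lambda=1$. Since $Q_{ij}\ge0$, we obtain for all $\phi$ and $\lambda$

$$
\mathcal DR-\partial_\lambda R\le k_nR,\qquad k_n=\frac\delta2\sum_t\sum_{ij}Q_{ij}\langle\sigma_{i\bar t}\sigma_{jt}\rangle_{\phi=0,\lambda=1}. \tag{14}
$$

### D. Integration and continuum limit

Consider $F(\lambda)=\mathbb E\,R_\lambda(\sqrt{1-\lambda}\;\xi)$. The function $R$ and its derivatives grow at most exponentially in $\phi$, so Gaussian integration by parts is allowed. For $\lambda<1$ it yields

$$
F'(\lambda)=\mathbb E\,(\partial_\lambda R-\mathcal DR)\ge-k_nF(\lambda).
$$

Hence $F(0)\le e^{k_n}F(1)$, and Eq. 12 becomes

$$
\|U_1(0)\|_A\le e^{k_n}\|U_1(0)\| .
$$

As $n\to\infty$, the Trotter correlations converge to $C_{ij}(\tau)$ uniformly on $[0,\beta]$. The separations $\tau=(2t-1)\delta$ fill this interval with spacing $2\delta$, so $k_n\to\frac14\mathrm{Tr}(Q\chi)$. This proves Eq. 9 for $T>0$.

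As $T\to0$, the normalized purification converges to $|\Omega\rangle\langle\Omega|$. Its Schmidt values are the products $\Lambda_a\Lambda_b$ of those of $\Omega$, so its entropy is twice that of $\Omega$. This proves Eq. 9 at $T=0$.

### E. Optimality of the prefactor

For two spins with field $h$ and coupling $J$, the ground state is $\cos\theta\,|\!\uparrow\uparrow\rangle+\sin\theta\,|\!\downarrow\downarrow\rangle$ with $\tan2\theta=J/(2h)$. Its entropy is

$$
S_{1/2}=\ln(1+\sin2\theta)=\frac J{2h}+O(J^2).
$$

The matrix whose four entries equal $J$ is a cut matrix, and $\chi_{ij}=\delta_{ij}/h+O(J)$. The right-hand side of Eq. 9 is thus also $J/(2h)+O(J^2)$, so the prefactor cannot be lowered.

## IV. Area law for the Dyson hierarchical chain

### A. Susceptibility of a block

By Griffiths' inequality, it is enough to bound $\chi$ for the uniform field $h$. By continuity at finite $N$, we may also assume $q(h,T)=0$. We adapt Dyson's recursion over the levels [7] to the susceptibility $\chi_k=\chi[1_B]$ of a block $B$ of level $k$.

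Let $\mathcal L$ be the Laplacian of the couplings, $(\mathcal La)_i=\sum_j\mathcal J_{ij}(a_i-a_j)$. The infrared bound of Appendix A states that, for every real vector $a$,

$$
\chi[\mathcal La]\le a\cdot\mathcal La . \tag{15}
$$

Consider a chain with $G'\ge G$ generations. If $B$ and $B'$ are the halves of a block of level $k+1$, then $Y_k=1_B-1_{B'}$ is an eigenvector of $\mathcal L$ with eigenvalue

$$
\mathcal L_k=2^{k+1}g_k+\sum_{l=k+1}^{G'-1}2^lg_l .
$$

Eq. 15 therefore gives $\chi[Y_k]\le2^{k+1}/\mathcal L_k\le1/g_k$, where

$$
\lim_{G'\to\infty}\frac{2^{k+1}}{\mathcal L_k}=\frac{\vartheta}{g_k},\qquad \vartheta=\frac{2^{1+\omega}-2}{2^{1+\omega}-1}.
$$

Iterating the parallelogram identity $4\chi_k=\chi_{k+1}+\chi[Y_k]$ yields

$$
\chi_k\le4^{k-G'}\chi_{G'}+\sum_{l=k}^{G'-1}4^{k-l-1}\,\frac{2^{l+1}}{\mathcal L_l}. \tag{16}
$$

By Griffiths' inequality, the right-hand side also bounds $\chi_k$ in the original chain with $G$ generations.

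We now let $G'\to\infty$ along a sequence for which $4^{-G'}\langle M^2\rangle\to0$. For $T>0$ the first term vanishes, since $\chi_{G'}\le\beta\langle M^2\rangle$.

For $T=0$ we first insert a factor $e^{-\mu\tau}$ in Eq. 3. This decreases $\chi$ as a quadratic form and preserves the Griffiths monotonicity, so Eq. 16 still holds. The first term again vanishes, since now $\chi_{G'}\le2\langle M^2\rangle/\mu$. Afterwards we send $\mu\to0$ at fixed $G$.

The remaining sum is dominated by a geometric series of ratio $2^{\omega-1}<1$. Its limit is $\vartheta/[4g_k(1-2^{\omega-1})]$. Under the assumptions of Eq. 5, every block thus satisfies

$$
g_k\,\chi_k\le K_\omega\equiv\frac{2^\omega-1}{(2^{1+\omega}-1)(2-2^\omega)} . \tag{17}
$$

### B. Cut matrix of rank one

Let $A$ be a block of level $n<G$. Denote by $A_k$ the block of level $k$ containing $A$, with $A_k$ equal to the whole chain for $k\ge G$. With $b=2^{-1-\omega}$, define

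$$
Q_{ij}=g_nf_if_j,\qquad f=(1-b)\sum_{k\ge n}b^{k-n}\,1_{A_{k+1}} . \tag{18}
$$

Thus $f=1$ on $A$, and $f=g_k/g_n$ on $A_{k+1}\setminus A_k$. It follows that $Q_{ij}=\mathcal J_{ij}$ across the cut.

For any two distinct sites, let $k\ge n$ be the smallest index such that both lie in $A_{k+1}$. Then $Q_{ij}\le g_k\le\mathcal J_{ij}$. So $Q$ is a cut matrix.

Eq. 17 gives $\chi[1_{A_k}]\le K_\omega/g_k$, and this remains true for $k>G$ because $g_k$ decreases. The triangle inequality for the seminorm $\sqrt{\chi[\cdot]}$ then yields

$$
\sqrt{\mathrm{Tr}(Q\chi)}=\sqrt{g_n\chi[f]}\le(1-b)\sum_{m\ge0}b^m\sqrt{K_\omega\,b^{-m-1}}=\sqrt{K_\omega}\,\big(1+b^{-1/2}\big). \tag{19}
$$

### C. Explicit area law

Eqs. 9 and 19 show that, for every system size and every block $A$,

$$
\boxed{\,S_{1/2}(A)\le\eta\,s_\omega,\qquad s_\omega=\frac{(2^\omega-1)\big(1+2^{(1+\omega)/2}\big)^2}{4\,(2^{1+\omega}-1)(2-2^\omega)}\,} \tag{20}
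$$

For instance $s_\omega<0.70$ at $\omega=1/2$, and $s_\omega$ vanishes linearly as $\omega\to0$.

The saturation of the block entropy found in the renormalized state [10] is therefore a property of the exact critical ground state. No critical exponent enters the derivation, which also applies in the range $2/3<\omega<1$ where the transition is not expected to be of mean-field type.

## V. Logarithmic bound for the power-law chain

### A. Susceptibility of an interval

As before, we may take a uniform field with $q(h,T)=0$. We embed the open chain in a ring of even length $N'$ with periodized couplings, which increases every $\chi_{ij}$. The eigenvalues of $\mathcal L$ on the ring are

$$
\mathcal E(p)=2J\sum_{r\ge1}\frac{1-\cos pr}{r^{1+\omega}}\ \underset{p\to0}{\simeq}\ \frac{\pi J\,|p|^\omega}{\Gamma(1+\omega)\sin(\pi\omega/2)}, \tag{21}
$$

and $\mathcal E(p)\ge cJ|p|^\omega$ on $[-\pi,\pi]$. Eq. 15 bounds the Fourier components of the susceptibility by $1/\mathcal E(p)$ for $p\ne0$.

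The mode $p=0$ contributes $|\hat f(0)|^2\chi[1]/N'^2$ to $\chi[f]$, where $\hat f(p)=\sum_jf_je^{ipj}$. It disappears as $N'\to\infty$ exactly as the first term of Eq. 16. The sum over the other modes converges to an integral because $\omega<1$. For any nonnegative $f$ of finite support in $\mathbb Z$, we obtain

$$
\chi[f]\le\int_{-\pi}^\pi\frac{dp}{2\pi}\,\frac{|\hat f(p)|^2}{\mathcal E(p)} , \tag{22}
$$

where $f$ is restricted to the open chain on the left-hand side. By approximation, Eq. 22 holds for all nonnegative summable $f$.

For an interval $B$ one has $|\hat 1_B(p)|\le\min(|B|,\pi/|p|)$, so that

$$
J\,\chi[1_B]\le c\,|B|^{1+\omega}. \tag{23}
$$

### B. Interval of length $L$

Let $A$ consist of the sites between the half-integers $x_-$ and $x_+=x_-+L$. With $a_i=|i-x_-|$ and $b_i=|i-x_+|$, define

$$
Q_{ij}=\frac J{\rho_{ij}^{1+\omega}},\qquad \rho_{ij}=\frac{a_ib_j+b_ia_j}L . \tag{24}
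$$

For positive numbers $u_i$, the matrix

$$
(u_i+u_j)^{-1-\omega}=\frac1{\Gamma(1+\omega)}\int_0^\infty ds\,s^\omega e^{-su_i}e^{-su_j}
$$

is positive semidefinite. The same is then true of $Q$, because $L\rho_{ij}=b_ib_j(u_i+u_j)$ with $u_i=a_i/b_i$.

The identity

$$
(i-x_+)(j-x_-)-(i-x_-)(j-x_+)=L(i-j)
$$

shows that $\rho_{ij}\ge|i-j|$. Equality holds when exactly one of the two sites is in $A$, since the two products then have opposite signs. So $Q$ is a cut matrix.

Let $d_i=\min(a_i,b_i)\ge1/2$ be the distance to the nearest end of $A$. We have

$$
\rho_{ij}\ge\min_{m\in\{i,j\}}\frac{2a_mb_m}L,\qquad \frac{2a_mb_m}L\ge\max\Big(d_m,\frac{d_m^2}L\Big).
$$

We group the pairs according to $\ell/2\le\rho_{ij}<\ell$, with $\ell=1,2,4,\dots$ In such a pair, one site is within distance $r=\min(\ell,\sqrt{L\ell})$ of an end of $A$, and the other is within distance $2\ell$ of the same end.

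Since $\chi_{ij}\ge0$, we may sum over all pairs in these two intervals. By the Cauchy–Schwarz inequality and Eq. 23, the group contributes to $\mathrm{Tr}(Q\chi)$ at most

$$
c\,\ell^{-1-\omega}(r\ell)^{(1+\omega)/2}=c\,\min\big(1,(L/\ell)^{(1+\omega)/4}\big).
$$

Summing over $\ell$ gives, uniformly in $N$,

$$
\boxed{\,S_{1/2}(A)\le c\,(1+\ln L)\,} \tag{25}
$$

### C. Explicit coefficient for a single cut

For $A=\{1,\dots,L\}$, let $u_i=|i-L-\frac12|$. Then $Q_{ij}=J(u_i+u_j)^{-1-\omega}$ is a cut matrix, and

$$
\mathrm{Tr}(Q\chi)=\frac J{\Gamma(1+\omega)}\int_0^\infty ds\,s^\omega\chi[f_s],\qquad f_s(i)=e^{-su_i},\qquad
|\hat f_s(p)|=\frac{2\sinh\frac s2\,\cos\frac p2}{\cosh s-\cos p}.
$$

For $s\le1$ one has $|\hat f_s(p)|\le cs/(s^2+p^2)$. We substitute $p=sx$ in Eq. 22 and use dominated convergence, Eq. 21 and

$$
\int_0^\infty \frac{x^{-\omega}\,dx}{(1+x^2)^{2}}=\frac{\pi(1+\omega)}{4\cos(\pi\omega/2)} .
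$$

This gives, as $s\to0$,

$$
\frac{J\,s^{1+\omega}}{\Gamma(1+\omega)}\,\chi[f_s]\le\frac{1+\omega}\pi\tan\frac{\pi\omega}2+o(1).
$$

The region $s>1$ contributes $O(1)$ to the trace. So does the region $s<1/N$, where $f_s\le e\,f_{1/N}$ on the chain. Therefore

$$
S_{1/2}(A)\le\big(\eta\,\kappa_\omega+o(1)\big)\ln N,\qquad \kappa_\omega=\frac{1+\omega}{4\pi}\tan\frac{\pi\omega}2 , \tag{26}
$$

where the term $o(1)$ depends only on $N$ and $\omega$. For instance $\kappa_\omega<0.12$ at $\omega=1/2$.

## VI. Accuracy of the optimal Tree-Tensor-States

### A. Global fidelity

A vector is a TTS of bond dimension $D$ exactly when its Schmidt rank is at most $D$ for every block. The isometries are then obtained by expanding a Schmidt basis of each block on those of its two children. For the power-law chain, the blocks are those of any binary tree of intervals. We take $D$ at least equal to the dimension of one site, so fewer than $N$ blocks need to be truncated.

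For a normalized $\psi$, let $x=\sum_{a\le D}\Lambda_a$. The weight discarded across the cut $A$ satisfies

$$
\sum_{a>D}\Lambda_a^2\le\frac xD\big(\|\psi\|_A-x\big)\le\frac{e^{S_{1/2}(A)}}{4D}. \tag{27}
$$

We now use the standard truncation [17,18]. Let $P_A$ be the projector onto the first $D$ Schmidt vectors of $\psi$ in $A$. We apply these projectors successively, from the largest blocks to the smallest. After $P_A$, each later projector acts on one side of the cut $A$, so the rank across this cut stays at most $D$. Moreover, for any vector $\varphi$,

$$
\|\psi-P_A\varphi\|^2\le\|(1-P_A)\psi\|^2+\|\psi-\varphi\|^2 .
$$

The squared error is thus at most the sum of the discarded weights. The resulting normalized state $\psi_D$ satisfies

$$
\boxed{\,1-|\langle\psi|\psi_D\rangle|^2\le\frac{N}{4D}\,\max_Ae^{S_{1/2}(A)}\,} \tag{28}
$$

At $T=0$, the projectors can be chosen real and commuting with the Parity of their block. Then $\psi_D$ has the Parity and Time-Reversal symmetries imposed in [9]. The same argument with the nested sets $\{1,\dots,L\}$ produces a Matrix-Product-State.

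By Eqs. 20, 25 and 26, an infidelity $\epsilon$ is reached with

$$
D=\begin{cases}O(N/\epsilon)&\text{Dyson chain, TTS,}\\ O(N^{c}/\epsilon)&\text{power-law chain, TTS,}\\ N^{1+\eta\kappa_\omega+o(1)}/\epsilon&\text{power-law chain, Matrix-Product-State.}\end{cases} \tag{29}
$$

All constants are uniform in $(h,T)\in\mathcal R$ and in the fields $h_i\ge h$.

### B. Energy per spin at fixed bond dimension

Consider the pure Dyson chain at $T=0$ and $h\ge h_c$. Let $E_G$ be its exact ground-state energy, and let $E_G^{(D)}$ be the lowest energy of a symmetric TTS of bond dimension $D$.

The magnetization $M_k$ of a block of level $k$ obeys the sum rule

$$
\langle M_k(H-E_G)M_k\rangle=\tfrac12\langle[M_k,[H,M_k]]\rangle\le2h\,2^k .
$$

Since $\chi_k=2\langle M_k(H-E_G)^{-1}M_k\rangle$, the Cauchy–Schwarz inequality and Eq. 17 give

$$
\langle M_k^2\rangle\le\sqrt{h\,2^k\chi_k},\qquad g_k\langle M_k^2\rangle\le\sqrt{K_\omega hJ}\;2^{-k\omega/2}. \tag{30}
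$$

For $k=0$ this shows in passing that $h_c\ge J/K_\omega>0$.

We split the chain into blocks of size $L=2^n$. There are $N/2^{k+1}$ pairs of sibling blocks of level $k$, and the interaction energy of each pair is at least $-g_k\langle M_k^2\rangle$. Summing over $k\ge n$ gives

$$
\frac{E_G}N\ge\frac{E_n}L-\sqrt{K_\omega hJ}\;L^{-1-\omega/2}. \tag{31}
$$

As a trial state, we take the product of $N/L$ copies of the state $\psi_D$ built for an isolated block. (If the bound of Eq. 28 is at least one, the state with all $\sigma^z=+1$ can be used instead.) This is a symmetric TTS, and the interaction between different copies has zero average by Parity.

The Hamiltonian of an isolated block has norm at most $wL$, with $w=h+J/[2(1-2^{-\omega})]$. Eqs. 20, 28 and 31 yield

$$
\frac{E_G^{(D)}-E_G}N\le\frac{w\,e^{s_\omega}L}{2D}+\sqrt{K_\omega hJ}\;L^{-1-\omega/2},
$$

where the last term is absent if $L=N$. We choose for $L$ the largest power of two not exceeding $\min(N,D^{2/(4+\omega)})$. For all $N$, this gives

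$$
0\le\frac{E_G^{(D)}-E_G}N\le c\,(h+J)\,D^{-\frac{2+\omega}{4+\omega}} . \tag{32}
$$

The variational family whose member $D=2$ is analyzed in [9] thus converges at least algebraically to the exact energy per spin, even at the critical point of the infinite chain.

## VII. Construction of the Tree-Tensor-State in polynomial time

Variational equations identify stationary points, which need not be close to the ground state. In this section we give a procedure with guaranteed accuracy for both chains at $T=0$.

### A. Lower bound on the gap

The spectral representation and the inequality $e^{-E\tau}\le1/(eE\tau)$ give $\|C(\tau)\|\le\|\chi\|/(2e\tau)$ in operator norm. Hence $\|C(\tau_0)\|\le1/e$ for $\tau_0=\|\chi\|/2$.

Ground-state correlations are limits of Trotter correlations with free boundary conditions in time, where each slice separates the past from the future. Simon's inequality then gives $0\le C_{ij}(m\tau_0)\le[C(\tau_0)^m]_{ij}$, so that $\|C(m\tau_0)\|\le e^{-m}$.

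The two-point function controls the gap $\Delta$ by a classical argument [19]. Write a normalized real first excited state as $\Phi(\sigma^x)\Omega$, and choose $a$ large enough for both $aM+\Phi$ and $aM-\Phi$ to be increasing. Property (d), applied to these two functions at times $0$ and $\tau$, gives

$$
e^{-\Delta\tau}=\langle\Phi(\tau)\Phi(0)\rangle\le a^2\langle M(\tau)M(0)\rangle\le a^2N\|C(\tau)\| .
$$

Taking $\tau=m\tau_0\to\infty$ shows that $\Delta\ge2/\|\chi\|$.

Since $\chi$ has nonnegative entries, its norm is largest for the uniform field and is attained on a nonnegative vector. For the Dyson chain, all rows then have the same sum, and Eq. 17 gives $\|\chi\|\le K_\omega N^\omega/J$. For the power-law chain we use Eq. 22, with $|\hat f|^2\le N\|f\|^2$ for $|p|<1/N$ and Parseval's identity elsewhere. In both cases

$$
\Delta\ge\Delta_0\equiv cJN^{-\omega}. \tag{33}
$$

### B. Soft thresholding of the Schmidt values

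Following Bachmayr and Schneider [20], let $\mathcal S_A$ replace each Schmidt value $\Lambda_a$ across $A$ by $\max(\Lambda_a-\alpha,0)$. This is the proximal map of the convex function $\alpha\|\cdot\|_A$, so it does not increase Euclidean distances. It also satisfies

$$
\|\mathcal S_Av-v\|^2=\sum_a\min(\Lambda_a,\alpha)^2\le\alpha\|v\|_A .
$$

Let $\mathcal S$ be the composition of these maps over the proper blocks with at least two sites. Then

$$
\|\mathcal Sy-v\|\le\|y-v\|+N\sqrt{\alpha\max_A\|v\|_A}. \tag{34}
$$

If $\|y\|\le1$, at most $\alpha^{-2}$ Schmidt values survive each map. Each map can be realized by an operator acting on either side of its cut, and any two blocks are nested or disjoint. The later maps therefore do not increase the ranks already reduced. So $\mathcal Sy$ is a TTS of bond dimension at most $\max(2,\alpha^{-2})$.

### C. Iteration and error estimate

Let $H_s$ be the Hamiltonian with couplings $s\mathcal J$, for $0\le s\le1$. Its ground state $\Omega_s$ is that of the fields $h_i/s\ge h$, so Eqs. 20 and 25 apply to it. Eq. 33 also holds for $H_s$, because $\chi$ increases with $s$. We introduce

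$$
W=\sum_ih_i+\sum_{i<j}\mathcal J_{ij},\qquad \gamma=\frac{\Delta_0}{2W}\le1,\qquad \zeta^2=\min\Big(\epsilon,\frac\gamma8\Big),\qquad m_*=\Big\lceil\frac4{\gamma^2\zeta}\Big\rceil .
$$

Let $S_*$ be the entropy bound of Eq. 20, or of Eq. 25 with $L=N$. We fix $\alpha$ by $N\sqrt{\alpha\,e^{S_*/2}}=\gamma\zeta/8$.

Starting from the product state $x_0=\Omega_0$, we iterate for $m=1,\dots,m_*$

$$
y_m=\frac{(W-H_s)\,x_{m-1}}{\|(W-H_s)\,x_{m-1}\|},\qquad x_m=\mathcal S\,y_m,\qquad s=\frac m{m_*}. \tag{35}
$$

We show by induction that the sine of the angle between $x_m$ and $\Omega_{m/m_*}$ is at most $\zeta$.

1. First-order perturbation theory gives $\|\partial_s\Omega_s\|\le W/\Delta_0=1/(2\gamma)$. The angle between $x_{m-1}$ and the new ground state $\Omega_s$ thus has sine at most $\zeta(1+\gamma/8)$. The square of this number is below $\gamma/4$, so the tangent is at most $\zeta(1+\gamma/8)(1+\gamma/4)\le\zeta(1+\gamma/2)$.

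2. The operator $W-H_s$ is nonnegative, and the ratio of its second eigenvalue to its largest one is at most $1-\gamma$. The angle $\theta$ between $y_m$ and $\Omega_s$ therefore satisfies $\tan\theta\le\zeta(1-\gamma/2)$. In particular $\cos\theta\ge1/2$.

3. Let $v$ be the projection of $y_m$ on $\Omega_s$, of norm $\cos\theta$. Eq. 34 gives $\|x_m-v\|\le\sin\theta+\gamma\zeta/8$. The sine of the angle between $x_m$ and $\Omega_s$ is then at most $\tan\theta+\gamma\zeta/4\le\zeta$.

The final state has infidelity at most $\zeta^2\le\epsilon$.

The operator $W-H_s$ is a sum of $O(N^2)$ product operators, so all intermediate bond dimensions are $O(N^2\alpha^{-2})$. Each step requires $O(N^2)$ tensor contractions and singular value decompositions of polynomial size. Finally, $m_*$ and $1/\alpha$ are polynomial in $N$, $1/\epsilon$ and $\max_ih_i/J$. The whole construction is thus deterministic and of polynomial cost, counted in arithmetic operations and singular value decompositions.

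Randomized polynomial algorithms are known for the partition function of ferromagnetic transverse-field models [21]. The procedure above returns the wavefunction itself in tensor form.

## VIII. Conclusions

We have bounded the Rényi-1/2 entropy of any quantum Ising ferromagnet by the trace of its susceptibility against a cut matrix. For decay exponents $0<\omega<1$, the infrared bound makes the contribution of each length scale bounded, up to and including criticality. A block of the Dyson chain is coupled to its environment through a matrix of rank one, which leads to an area law. An interval of the power-law chain is coupled on all scales below its length, which leads to a logarithmic bound. In both cases, the exact critical ground state is close to a Tree-Tensor-State of polynomial size that can be constructed efficiently.

Our results do not cover the ordered phase, the critical point for $\omega\ge1$, or random fields that take values below $h_c$. Eq. 9 remains valid there, but our estimates on the susceptibility do not apply. The couplings along $y$ and $z$ included in [9] would require a substitute for Eq. 7. It also remains open whether the logarithm in Eq. 25 is attained at criticality, and whether the exponents in Eqs. 29 and 32 can be improved.

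## Appendix A: Infrared bound from reflection positivity

We recall the Gaussian domination argument of [22,23] in the form needed for Eq. 15. The transverse field is uniform.

In the Trotter representation at $T>0$, the spatial Boltzmann weight is proportional to $\exp(-\frac\delta2\sum_t\sigma_t\cdot\mathcal L\sigma_t)$. Let $Z(a)$ be the partition function in which $\sigma_t$ is replaced by $\sigma_t-a$ in this weight only. It is unchanged when a constant is added to $a$.

Consider an involution $\pi$ that preserves the couplings, exchanges two sets $X_+$ and $X_-$, and fixes the other sites. Assume that the matrix $(\mathcal J_{i,\pi j})_{i,j\in X_+}$ is positive semidefinite. For fixed spins outside $X_\pm$, the only factor that couples the two sets is

$$
\exp\Big(\delta\sum_t\sum_{i,j\in X_+}\mathcal J_{i,\pi j}\,(\sigma_{it}-a_i)(\sigma_{\pi j,t}-a_{\pi j})\Big).
$$

Expanding the exponential shows that this kernel is positive semidefinite. We apply the Cauchy–Schwarz inequality to this kernel, and then to the sum over the remaining spins. This gives

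$$
Z(a)^2\le Z(a^+)\,Z(a^-), \tag{A1}
$$

where $a^\pm$ is obtained from $a$ by copying its values on $X_\pm$ onto $X_\mp$.

*Dyson chain.* Take for $X_\pm$ the two halves of a block. The matrix $\mathcal J_{i,\pi j}$ has equal positive entries, so Eq. A1 applies. We can thus make $a$ identical on the two halves without decreasing $Z$. Doing so from the leaves to the root produces a constant vector, and hence $Z(a)\le Z(0)$.

*Ring of even length $N'$.* Take the reflection through the midpoints of two opposite bonds. If $u_i$ is the distance to one midpoint and $u_i'=N'/2-u_i$, then

$$
\mathcal J_{i,\pi j}=J\sum_{m\ge0}\Big[(u_i+u_j+mN')^{-1-\omega}+(u_i'+u_j'+mN')^{-1-\omega}\Big].
$$

This matrix is positive semidefinite by the Laplace representation of section V B. The function $Z$ attains its maximum, since it tends to zero when $a\cdot\mathcal La\to\infty$. Choose a maximizer with the fewest nearest-neighbor bonds on which $a$ changes value. If such a bond existed, the reflection through it would produce two maximizers $a^\pm$ by Eq. A1, one of them with fewer such bonds. The maximizer is therefore constant, and again $Z(a)\le Z(0)$.

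In both cases, the expansion of $Z(\varepsilon a)\le Z(0)$ to second order in $\varepsilon$ reads

$$
\Big\langle\Big(\delta\sum_t\sigma_t\cdot\mathcal La\Big)^2\Big\rangle\le\beta\;a\cdot\mathcal La .
$$

The left-hand side converges to $\beta\chi[\mathcal La]$ as $\delta\to0$. This proves Eq. 15 for $T>0$, and the case $T=0$ follows by continuity.
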